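\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\tri}{\operatorname{tri}}
\newcommand{\Tri}{\operatorname{Tri}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\gap}{\operatorname{gap}}

\title{The exact clique version of the Erd\H{o}s--S\'os theorem\\ for all large trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be a tree on $t$ vertices and write $n=\alpha(t-1)+\beta$ with $0\le\beta<t-1$. A conjecture of Alon and Shikhelman and of Gerbner and Palmer asserts that $\ex(n,K_r,T)=\alpha\binom{t-1}{r}+\binom{\beta}{r}$ for $r\ge3$. Zhao and Peng proved this for large $t$ and $r\ge C\log t$. We remove the restriction on $r$: for every sufficiently large tree the conjecture holds for all $r\ge3$ and all $n$, and we determine all extremal graphs. We also show that for every tree, of any order, the triangle case implies all other cases.
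\end{abstract}

\section{Introduction}

Let $\ex(n,K_r,T)$ be the largest number of $r$-cliques in an $n$-vertex graph with no copy of $T$. Throughout, $T$ is a tree with $M\ge3$ edges and $t=M+1$ vertices, and $\lambda$ is the largest number of leaves of $T$ with a common neighbour. For $n=\alpha M+\beta$ with $0\le\beta<M$, put
\[
F_r(n)=\alpha\binom Mr+\binom\beta r .
\]
This is the number of $r$-cliques in the $T$-free graph $\alpha K_M\cup K_\beta$. Alon and Shikhelman~\cite{AS} proposed that this graph is extremal, and Gerbner and Palmer~\cite[Conjecture~6.5]{GP} stated the conjecture in the form
\begin{equation}\label{conj}
\ex(n,K_r,T)=F_r(n)\qquad(r\ge3,\ n\ge0).
\end{equation}

\paragraph{Previous results.}
The conjecture is known for stars (Chase~\cite{Chase}, with the reduction of Gan, Loh and Sudakov~\cite{GLS}; see also Chao and Dong~\cite{CD}), for paths~\cite{CC}, for double stars~\cite{Ger}, and when $\lambda\ge(t-3)/2$~\cite{ZP}. When $M$ divides $n$, it follows from the recently proved Erd\H{o}s--S\'os theorem by an argument of Gerbner, Methuku and Palmer~\cite{GMP}.

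For arbitrary $T$ and $n$, only large cliques have been treated. Zhou and Yuan~\cite{ZY} settled $r=t-2$ and $r=t-3\ge5$, and Cheng and Tang~\cite{CT} settled $r\ge\lceil(2t-1)/3\rceil$. For large trees the best result we know of is due to Zhao and Peng~\cite{ZP}: there are constants $C,t_0$ such that \eqref{conj} holds if $t\ge t_0$ and $r\ge C\log t$. They name small $r$, and triangles in particular, as the main remaining question.

\paragraph{New results.}

\begin{theorem}\label{main}
There is an absolute constant $t_0$ such that, for every tree $T$ on $t=M+1\ge t_0$ vertices, every $3\le r\le M$ and every $n\ge0$,
\[
\ex(n,K_r,T)=F_r(n).
\]
The extremal graphs are exactly the disjoint unions $\alpha K_M\cup H$, where $H=K_\beta$ if $\beta\ge r$, and $H$ is any graph on $\beta$ vertices if $\beta<r$.
\end{theorem}

\begin{theorem}\label{reduction}
Let $T$ be any tree with $M\ge3$ edges. If \eqref{conj} holds for $T$ with $r=3$ and all $n$, then it holds for $T$ with all $3\le r\le M$ and all $n$. The same is true of \eqref{conj} together with the above description of the extremal graphs.
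\end{theorem}

Thus the conjecture holds in full for all but finitely many trees. We use the regularity lemma and do not compute $t_0$, and we do not settle the trees with $t<t_0$. Section~\ref{sec:last} shows that only finitely many cases remain.

\paragraph{Method.}
As in~\cite{Chase,CD,ZP}, we use that every vertex set of a minimal counterexample meets many triangles. Section~\ref{sec:near} shows by an exact local argument that such a graph has no almost complete subgraph on about $M$ vertices. This forces $n=O(M)$. Section~\ref{sec:reg} then shows that almost all degrees are at most $(1+o(1))M$. Section~\ref{sec:end} deduces that the graph is almost regular and embeds $T$ at random.

Three ideas are adapted from earlier work. The convexity argument for Theorem~\ref{reduction} extends the one used for stars in~\cite{GLS}. Embedding vertices of degree at most two last, by Hall's theorem, follows Havet, Reed, Stein and Wood~\cite{HRSW}. Embedding a tree into two adjacent clusters and a matching goes back to Ajtai, Koml\'os and Szemer\'edi~\cite{AKS}; see also~\cite{HP,DPRS}.

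\section{Tools}

Let $c_r(G)$ be the number of $r$-cliques of $G$, and $c_r(v)$ the number containing $v$. Let $\partial(X)$ be the number of triangles meeting $X$, let $d_X(v)=|N(v)\cap X|$, and put $F=F_3$. Besides the regularity and triangle counting lemmas~\cite{KS} and Lov\'asz's form of the Kruskal--Katona theorem~\cite[Problem~13.31]{Lov}, we use the following results.

\begin{itemize}
\item[(ES)] A graph of average degree greater than $k-1$ contains every tree with $k$ edges. (The proof was found by GPT-6 Astra; see~\cite{RS,Wood}.)
\item[(Ch)] If $G$ has $n$ vertices and $\Delta(G)\le M-1$, then $c_3(G)\le F(n)$. The inequality is strict if $n\ge M$ and $K_M\not\subseteq G$. (See \cite{Chase} and \cite[Lemma~2.4]{ZP}.)
\item[(CD)] Every graph satisfies $\sum_v\partial(N[v])\le\sum_v\binom{d(v)+1}{3}$. (See \cite{CD} and \cite[Lemma~2.3]{ZP}.)
\item[(H)] There is $\gamma>0$ such that every graph with minimum degree at least $(1-\gamma)M$ and maximum degree at least $M$ contains every tree with $M$ edges~\cite[Theorem~1.3]{HRSW}.
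\end{itemize}

The next bounds are in the spirit of~\cite{GMP}.

\begin{lemma}\label{linear}
Let $G$ be a $T$-free graph on $n$ vertices. For every vertex $v$ and $3\le r\le M$,
\[
\gap(v):=(M-2)d(v)-2c_3(v)\ge0,\qquad c_r(v)\le c_3(v)\binom{M-1}{r-1}\Big/\binom{M-1}{2}.
\]
Moreover $0\le\sum_v\gap(v)\le n(M-1)(M-2)-6c_3(G)$.
\end{lemma}

\begin{proof}
Let $1\le j\le M-2$. The common neighbourhood of a $j$-clique contains no subtree of $T$ with $M-j$ edges, since the clique would complete it to $T$. By (ES) it has average degree at most $M-1-j$. If $N_j=(j-1)!\,c_j(v)$ counts the ordered $j$-cliques starting at $v$, this gives $N_{j+2}\le(M-1-j)N_{j+1}$. The first two bounds follow. The last one uses $\sum_v d(v)\le(M-1)n$.
\end{proof}

We often use greedy embedding in this form. If $H\subseteq G$ has minimum degree at least $k$, then a tree with at most $k$ edges and root $p$ embeds with $p$ at $z$ and all other vertices in $H$, provided that $z$ has at least $\deg(p)$ neighbours in $H$. One embeds the children of $p$ first.

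A \emph{split at $p$} writes $T=T_0\cup T_1$ as a union of two subtrees having only $p$ in common. Both are then rooted at $p$. A set $L$ in a rooted tree is \emph{flexible} if it is independent, avoids the root and its children, and is partitioned into \emph{groups} with pairwise disjoint neighbourhoods, each group being a set of sibling leaves or a single vertex of degree two.

\begin{lemma}\label{trees}
\begin{itemize}
\item[(a)] A rooted tree with at least $s\ge1$ edges has a vertex $p$ such that the branches below $p$ have order at most $s$ each and at least $s$ in total. Some of these branches form with $p$ a subtree $T_0$ with $s\le e(T_0)<2s$.
\item[(b)] If $T_0$ is one part of a split of $T$, then $T_0$ has a flexible set of size at least $e(T_0)/9-\lambda$, with groups of size at most $\lambda$.
\item[(c)] If $H\subseteq G$ has minimum degree at least $M-\lambda$, and a vertex $z$ with $d_G(z)\ge M$ has at least $M/2$ neighbours in $H$, then $T\subseteq G$.
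\end{itemize}
\end{lemma}

\begin{proof}
(a) Take a deepest vertex with at least $s$ proper descendants, and add its branches one at a time.

(b) Let $T_0$ have $N$ edges and $\ell$ non-root leaves. If $\ell\ge N/9$, take those not adjacent to the root. Otherwise, at least $N-2\ell$ non-root vertices have exactly one child, and they form at most $2\ell$ paths. These contain at least $(N-6\ell)/3\ge N/9$ disjoint three-vertex paths. Take the middle vertices.

(c) Let $p$ have $\lambda$ leaf neighbours. It has at most $M/2$ other neighbours. Map $p$ to $z$, embed everything except these leaves greedily in $H$, and add the leaves last.
\end{proof}

Finally, suppose random variables $Y_1,Y_2,\dots$ are revealed in order, with conditional means at least $\mu_j>0$ and conditional variances at most $v_j$. Chebyshev's inequality for the associated martingale gives
\begin{equation}\label{cheb}
\Pr\Bigl(\sum Y_j<\tfrac12\sum\mu_j\Bigr)\le 4\sum v_j\Big/\Bigl(\sum\mu_j\Bigr)^2 .
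\end{equation}

\section{Reduction to triangles}

Consider the statement
\begin{itemize}
\item[$(E_r)$] every $T$-free and $K_M$-free graph $G$ on $n\ge M$ vertices has $c_r(G)<F_r(n)$.
\end{itemize}
A copy of $K_M$ in a $T$-free graph is a component, because $K_M$ with a pendant edge contains $T$. Removing all such components shows that $(E_r)$ is equivalent to the conclusion of Theorem~\ref{main} for $T$ and $r$.

\begin{proof}[Proof of Theorem~\ref{reduction}]
Let $4\le r\le M$. For $y=\binom x2$ with real $x\ge1$, put $g(y)=\binom{x}{r-1}$ if $x\ge r-2$, and $g(y)=0$ otherwise. The Kruskal--Katona theorem gives $c_r(v)\le g(c_3(v))$.

The function $g$ is nondecreasing and convex. Indeed, for $x>r-2$, the derivative $g'(y)$ is a positive multiple of $\prod_i(x-x_i)/(x-\frac12)$, where the $x_i$ are the critical points of $\binom{x}{r-1}$. They all lie in $(0,r-2)$ and the largest exceeds $1$, so this expression is positive and increasing.

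Assume $(E_3)$, and let $G$ be a counterexample to $(E_r)$ with the least number $n=\alpha M+\beta$ of vertices. Put $y_1=\binom{M-1}2$, and put $y_0=\binom{\beta-1}2$ if $\beta\ge1$ and $y_0=0$ if $\beta=0$. If $\beta\ge1$, minimality gives
\[
c_r(v)>F_r(n)-F_r(n-1)=g(y_0)
\]
for every $v$. So in all cases $c_3(v)\ge y_0$.

Let $\ell$ be the affine function agreeing with $g$ at $y_0$ and $y_1$. By convexity its slope is at least $g(y_1)/y_1>0$. If $c_3(v)\le y_1$, then $c_r(v)\le\ell(c_3(v))$ by convexity. If $c_3(v)>y_1$, then Lemma~\ref{linear} gives $c_r(v)\le c_3(v)g(y_1)/y_1\le\ell(c_3(v))$. Summing,
\[
r\,c_r(G)\le n\,\ell\bigl(3c_3(G)/n\bigr)<n\,\ell\bigl(3F(n)/n\bigr)=rF_r(n).
\]
The last equality holds because $c_r(v)=\ell(c_3(v))$ at each vertex of $\alpha K_M\cup K_\beta$. This contradiction proves $(E_r)$. For the formula alone, apply the same argument to a smallest $T$-free graph with $c_r(G)>F_r(n)$, with $\le$ in place of $<$ in the last display.
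\end{proof}

\section{Minimal counterexamples}

It remains to prove $(E_3)$ for large $M$. Suppose it fails for a sequence of trees $T$ with $M\to\infty$. For each, let $G$ be a counterexample with the least number $n=\alpha M+\beta$ of vertices. All asymptotic notation refers to this sequence, and we pass to subsequences freely. We may assume $\beta/M\to b\in[0,1]$.

By minimality, $c_3(G-X)\le F(n-|X|)$ for nonempty $X$. Hence, for every $X\subseteq V(G)$,
\begin{equation}\label{cost}
\partial(X)\ge\Phi(|X|),\qquad\text{where }\ \Phi(s):=F(n)-F(n-s)=\sum_{i=1}^s\binom{(n-i)\bmod M}{2}.
\end{equation}
In particular every vertex satisfies
\begin{equation}\label{mindeg}
2c_3(v)\ge(b^2-o(1))M^2,\qquad d(v)\ge(b-o(1))M .
\end{equation}
By (Ch), $\Delta(G)\ge M$. So (H) and \eqref{mindeg} give $b<1$.

The formula for $\Phi$ shows that $\Phi(M)=\binom M3$ and $\Phi(s)\ge F(s)$. It also shows that
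\begin{equation}\label{incr}
2\bigl(\Phi(s)-\Phi(s-1)\bigr)\ge(b^2-o(1))M^2\qquad\text{for } s=M+o(M),
\end{equation}
and that the left side equals $(b^2+o(1))M^2$ if also $s\le M$.

A \emph{near-clique} is a set of $(1+o(1))M$ vertices spanning $o(M^2)$ non-edges.

\begin{lemma}\label{stab}
A $T$-free graph $H$ on $N\ge1$ vertices with $6c_3(H)\ge(1-o(1))NM^2$ has a near-clique.
\end{lemma}

\begin{proof}
By Lemma~\ref{linear}, $\sum_v\gap(v)=o(NM^2)$. Fix $\zeta>0$ and let $S$ be the set of vertices of degree less than $(1-\zeta)M$. Since $\gap(v)\ge d(v)(M-1-d(v))$, the degrees in $S$ sum to $o(NM)$. So $S$ meets $o(NM^2)$ triangles, and Lemma~\ref{linear} applied to $H-S$ gives $|S|=o(N)$. As $\zeta$ is arbitrary and the average degree is below $M$, all but $o(N)$ vertices have degree $(1+o(1))M$. One of them has $\gap(v)=o(M^2)$, and its neighbourhood is a near-clique.
\end{proof}

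\section{There are no near-cliques}\label{sec:near}

\begin{proposition}\label{nonear}
There is no subsequence along which $G$ has a near-clique.
\end{proposition}

Suppose there is. Discarding $o(M)$ vertices of the near-clique, we get a set $Q$ and a positive integer $s_0=o(M)$ with
\[
|Q|\le M,\qquad \delta(G[Q])\ge M-s_0 .
\]
Fix a constant $0<\xi<(1-b)/30$, with $\xi<b/3$ if $b>0$. Put $\theta_v=|N[v]\cap Q|/|Q|$ and $\theta_*=\min\{0.6,\,1-b+3\xi\}$, and define
\[
W=\{v:\theta_v\ge\xi\},\qquad A=\{v:\theta_v\ge1-\xi/2\},\qquad B=\{v:\theta_*\le\theta_v<1-\xi/2\}.
\]
Then $Q\subseteq A$ and $A\cup B\subseteq W$. We shall contradict \eqref{cost} for $A\cup B$.

\subsection{The graph around $Q$}

\begin{claim}\label{gadget}
Let $A'\in\{Q,A\}$, let $X$ be disjoint from $A'$, and let $1\le s\le M/2$. If $e(A',X)\ge10s(|A'|+|X|)$, then there are a split at some $p$ with $e(T_0)<4s$ and an embedding of $T_0$ with $p$ in $A'$ and at least $s$ vertices in $X$.
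\end{claim}

\begin{proof}
The bipartite graph between $A'$ and $X$ has a subgraph $J$ of minimum degree at least $10s$. Let $U=V(J)\cap A'$, and take a split with $2s\le e(T_0)<4s$. If at least $s$ vertices of $T_0$ have odd distance from $p$, embed $T_0$ greedily in $J$ with $p$ in $U$. Otherwise at least $s$ vertices have positive even distance from $p$. By averaging, some $x\in Q$ has at least $4s$ neighbours in $U$. Map $p$ to $x$ and its children to $U$, and continue greedily in $J$.
\end{proof}

For $A'=Q$ and $s=s_0$, such an embedding would extend greedily inside $Q$ to all of $T$. Taking $X=W\setminus Q$ therefore gives $\xi|Q||X|<10s_0(M+|X|)$. Hence
\[
|W\setminus Q|=o(M).
\]

\begin{claim}\label{outer}
There is a partition $V(G)\setminus W=Z\cup P$ such that $|P|=o(M)$ and every vertex of $Z$ has at least $\max\{\xi,b-2\xi\}M$ neighbours in $Z$.
\end{claim}

\begin{proof}
A vertex outside $W$ has at most $(\xi+o(1))M$ neighbours in $W$. If $b>0$, take $P=\emptyset$ and use \eqref{mindeg}. If $b=0$, repeatedly delete a vertex outside $W$ with fewer than $\xi M$ remaining neighbours outside $W$. Each deletion destroys at most $3\xi^2M^2$ triangles. Since $\Phi(2\beta+1)\ge(\beta+1)\binom{M-\beta-1}2$, inequality \eqref{cost} allows at most $2\beta=o(M)$ deletions.
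\end{proof}

\begin{claim}\label{degbound}
If $\theta_z\ge0.6$ and $\lambda\ge s_0$, then $d(z)\le M-1$. In all cases, $d(z)\le M+o(M)$ for $z\in A\cup B$.
\end{claim}

\begin{proof}
The first statement is Lemma~\ref{trees}(c). For the second, we may assume that either $\theta_z\ge1-b+3\xi$, or $\theta_z\ge0.6$ and $\lambda<s_0$. It suffices to show $d_Q(z)+d_Z(z)<M+2s_0$.

Suppose not. Then $y:=\min\{d_Z(z),\delta(G[Z])\}\ge2s_0$. Apply Lemma~\ref{trees}(a) to $T$ with $s=s_0$, and map $p$ to $z$. Take a maximal collection of branches below $p$ of total order at most $y$, and embed it greedily in $Z$. Its total order is at least $s_0$. So the remaining tree $T_1$ embeds greedily in $Q\cup\{z\}$, provided that $p$ has at most $d_Q(z)$ neighbours in $T_1$.

If all the branches were used, $p$ has at most one neighbour in $T_1$. Otherwise $e(T_1)<M-y+s_0$, which is at most $d_Q(z)$ when $\theta_z\ge1-b+3\xi$. In the remaining case, $\Delta(T)\le(M+\lambda)/2\le d_Q(z)$. So $T\subseteq G$, a contradiction.
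\end{proof}

Put $a=|A|=M+o(M)$. For $x\in A$, let $e_x=d(x)-d_A(x)$.

\begin{claim}\label{count}
There are a constant $0<\rho<1-b^2$ and numbers $h(z)$, $z\notin A$, such that
\begin{equation}\label{star}
2\Phi(a)\le2c_3(G[A])+\sum_{x\in A}e_x\bigl(e_x+o(M)\bigr)+\sum_{z\notin A}h(z),
\end{equation}
where $h(z)\le\rho Md_Q(z)$ for all $z\notin A$, and $h(z)\le\xi Md_Q(z)$ for $z\notin W$.
\end{claim}

\begin{proof}
Classifying triangles by their number of vertices in $A$ gives
\[
2\partial(A\cup B)\le2c_3(G[A])+\sum_{z\notin A}d_A(z)^2+\sum_{x\in A}e_x^2+\sum_{z\in B}\bigl(d(z)-d_A(z)\bigr)^2 .
\]
By \eqref{cost} and \eqref{incr}, the left side is at least $2\Phi(a)+|B|(b^2-o(1))M^2$. Also $d_A(z)^2-d_Q(z)^2\le2|A\setminus Q|\,d_A(z)$, and these errors sum to $o(M)\sum_xe_x$. By Claim~\ref{degbound}, inequality \eqref{star} holds with $h(z)=d_Q(z)^2$ for $z\notin A\cup B$ and
\[
h(z)=\bigl(\theta_z^2+(1-\theta_z)^2-b^2+o(1)\bigr)M^2\qquad(z\in B).
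\]
For $z\notin A\cup B$ we have $h(z)\le\theta_zMd_Q(z)$ and $\theta_z<\theta_*$, and the choice of $\xi$ gives $\theta_*<1-b^2$. For $z\in B$ use the identity
\[
\theta^2+(1-\theta)^2-b^2=\theta(1-b^2)-(1-\theta)(2\theta-1+b^2).
\]
Here $1-\theta_z>\xi/2$ and $2\theta_z-1+b^2\ge\min\{0.2,(1-b)^2\}$. So a suitable $\rho$ exists.
\end{proof}

Counting the triples that span one or two edges gives Goodman's bound
\begin{equation}\label{goodman}
2c_3(G[A])\le2\binom a3-\sum_{x\in A}d_A(x)\bigl(a-1-d_A(x)\bigr).
\end{equation}

\subsection{The case $\lambda\ge s_0$}

For $x\in A$ put $g_x=M-1-d_A(x)$. Claim~\ref{degbound} gives $0\le e_x\le g_x\le\xi M$, and $g_x=o(M)$ for $x\in Q$. We have
\[
d_A(x)\bigl(a-1-d_A(x)\bigr)=(M-1)(a-M)+g_x(2M-1-a-g_x).
\]
Put $\Psi=\binom a3-\frac12a(M-1)(a-M)$. Since $\sum_{z\notin A}d_Q(z)=\sum_{x\in Q}e_x$, inequalities \eqref{star} and \eqref{goodman} yield
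\begin{equation}\label{bunch}
2\bigl(\Phi(a)-\Psi\bigr)\le-(1-\rho-o(1))M\sum_{x\in Q}g_x-\frac M2\sum_{x\in A\setminus Q}g_x .
\end{equation}

If $a=M+j$ with $j>0$, then $\Psi=F(a)-j(M-j)/2<\Phi(a)$, contradicting \eqref{bunch}.

If $a=M-j$ with $j>0$, then $\Psi=\binom M3+o(jM^2)$. So the left side of \eqref{bunch} is $-(b^2+o(1))jM^2$. Every $g_x$ is at least $j$, so the right side is at most $-(1-\rho-o(1))jM^2$. This contradicts $\rho<1-b^2$.

If $a=M$, the left side is zero. Then all $g_x$ vanish and $G[A]=K_M$, again a contradiction.

\subsection{The case $\lambda<s_0$}

Fix a constant $\varepsilon>0$ with $2\varepsilon<\min\{1/2,\,1-b^2-\rho\}$. Put
\[
\sigma=\sum_{w\in W}(1-\theta_w),\qquad s=M+1-|W|+\lfloor\varepsilon\sigma\rfloor .
\]
Both are $o(M)$. We show that placing $s$ vertices outside $W$ is enough to embed $T$.

\begin{claim}\label{fill}
Let $T=T_0\cup T_1$ be a split at $p$ with $e(T_0)=o(M)$, where $T_0$ may be a single vertex. Every embedding $\varphi$ of $T_0$ with $\varphi(p)\in A$ and at least $s$ vertices outside $W$ extends to $T$.
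\end{claim}

\begin{proof}
Let $\kappa=\xi/20$. Lemma~\ref{trees}(a), applied to $T_1$, gives a subtree $T_2$ with root $p'$ and $\kappa M\le e(T_2)\le3\kappa M$. By Lemma~\ref{trees}(b), $T_2$ has a flexible set $L$ with $|L|\ge\kappa M/10$ and groups $L_j$ of size $o(M)$. If $p'\ne p$, map $p'$ to an unused neighbour of $\varphi(p)$ in $Q$.

Embed the rest of $T_2-L$ from the top down. Each vertex goes to a uniformly random unused vertex of $Q$ adjacent to the image of its parent; no adjacency is required if the parent is in $L$. The two neighbours of a degree-two vertex of $L$ are embedded consecutively.

At each step at most $\frac34\xi|Q|$ vertices of $Q$ are forbidden. So, for $w\in W$, the next image lies in $N[w]$ with conditional probability at least $\xi/4$, and outside $N[w]$ with conditional probability at most $2(1-\theta_w)$. Let $I_j$ indicate that the neighbourhood of $L_j$ is mapped into $N[w]$. It has conditional mean at least $\xi^2/16$ and conditional variance at most $4(1-\theta_w)$.

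Call $w$ \emph{bad} if $\sum_j|L_j|I_j<\xi^2|L|/32$. Since $\sum_j|L_j|^2=o(M^2)$, inequality \eqref{cheb} shows that $w$ is bad with probability at most $\varepsilon(1-\theta_w)$. Fix an outcome with at most $\lfloor\varepsilon\sigma\rfloor$ bad vertices.

Now embed the rest of $T-L$ in $Q$ from the top down, beginning with the children of $p$. Each vertex has at most two embedded neighbours, namely its parent and possibly $p'$. There are at most $(M+\lambda)/2$ children of $p$, and $\varphi(p)$ has at least $(1-\xi)M$ unused neighbours in $Q$, so they can be placed. For later vertices the embedded neighbours lie in $Q$, and $Q$ has at least $|L|-o(M)$ unused vertices. So these can be placed too.

At least $|W|-(M+1-|L|-s)=|L|+\lfloor\varepsilon\sigma\rfloor$ vertices of $W$ are now unused. Choose a set $U$ of $|L|$ of them that are not bad. Join $\ell\in L$ to $u\in U$ if $u$ is adjacent to the images of all neighbours of $\ell$. Each $\ell$ is joined to all but $o(M)$ vertices of $U$, and each $u$ to at least $\xi^2|L|/32$ vertices of $L$. Hall's theorem gives a perfect matching, which completes the embedding.
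\end{proof}

As $G$ is $T$-free, Claim~\ref{fill} shows that $s\ge1$. If $s=1$, taking $T_0$ to be a pendant edge shows that no edge joins $A$ to $V(G)\setminus W$. In general, each $x\in A$ has fewer than $2s$ neighbours in $Z$. Otherwise we could take a split with $s\le e(T_0)<2s$, map $p$ to $x$, and embed $T_0-p$ greedily in $Z$. Also $e(A,P)<10s(a+|P|)$ by Claims~\ref{gadget} and~\ref{fill}. Hence, for every value of $s$,
\[
e(A,V(G)\setminus W)\le26(s-1)M,\qquad e_x=o(M)\quad(x\in A).
\]

Let $k=|W\setminus A|$ and $\sigma_A=\sum_{x\in A}(1-\theta_x)$, so that $\sigma\le\sigma_A+k$. By \eqref{goodman}, $2c_3(G[A])\le2\binom a3-\sigma_AM^2/2$. Therefore \eqref{star} gives
\begin{equation}\label{upper}
\Lambda:=\frac{2}{M^2}\Bigl(\Phi(a)-\binom a3\Bigr)\le-\frac{\sigma_A}2+(\rho+o(1))k+27\xi(s-1).
\end{equation}
On the other hand, $\Lambda\ge(1-b^2-o(1))(M-a)$ if $a\le M$, and $\Lambda\ge-2(a-M)$ if $a>M$. Since $M-a=s-1+k-\lfloor\varepsilon\sigma\rfloor$, in both cases
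\begin{equation}\label{lower}
\Lambda\ge(1-b^2-o(1))(s-1+k)-2\varepsilon(\sigma_A+k).
\end{equation}
By the choice of $\xi$ and $\varepsilon$, inequalities \eqref{upper} and \eqref{lower} force $\sigma_A=k=s-1=0$. Then $a=M$ and no edge leaves $A$. As $G$ is $K_M$-free, $\partial(A)<\binom M3=\Phi(M)$, contradicting \eqref{cost}. This proves Proposition~\ref{nonear}.\qed

\section{Almost all degrees are at most $(1+o(1))M$}\label{sec:reg}

If $b=0$, or if $n/M\to\infty$ along a subsequence, then $6F(n)=(1-o(1))nM^2$. This contradicts Lemma~\ref{stab} and Proposition~\ref{nonear}. So we may assume that
\[
0<b<1\quad\text{and}\quad \alpha\ge1\text{ is constant}.
\]

\begin{proposition}\label{maxdeg}
All but $o(M)$ vertices of $G$ have degree at most $(1+o(1))M$.
\end{proposition}

Apply the regularity lemma with $\varepsilon\to0$ sufficiently slowly. We get disjoint clusters $V_1,\dots,V_k$ of the same even size $m$, covering all but $o(M)$ vertices, with $1/\varepsilon\le k\le\log M$, such that all but $\varepsilon k^2$ pairs are $\varepsilon$-regular. Put
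\[
q=\lfloor\varepsilon^{-1/4}\rfloor,\qquad \eta=q^{-1/2},\qquad h=\frac{m}{(1+\eta)M}.
\]
Let $R$ be the graph on $I=\{1,\dots,k\}$ whose edges are the $\varepsilon$-regular pairs of density at least $1/q$. Let $w_{ij}$ be this density for edges of $R$, and $0$ otherwise. For $X\subseteq I$, put $\deg_X(i)=h\sum_{j\in X}w_{ij}$. Call $S\subseteq I$ \emph{matched} if it has a permutation $\pi$ with $i\pi(i)\in E(R)$ for all $i\in S$.

\subsection{An embedding lemma}

\begin{lemma}\label{embed}
If $S$ is matched, then $R$ has no edge $ij$ with $\deg_S(i)\ge1$ and $\deg_S(j)\ge3/4$.
\end{lemma}

\begin{proof}
Suppose $ij$ is such an edge, and put $C_1=V_i$ and $C_2=V_j$. We embed $T$.

\emph{Cutting the tree.} Root $T$. For a set $D$ containing the root, call the components of $T-D$ \emph{shrubs}. The \emph{seed} of a shrub is the parent of its top vertex. A shrub is \emph{internal} if it has another neighbour in $D$, and an \emph{end shrub} otherwise.

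By repeated use of Lemma~\ref{trees}(a), choose $D$ with $|D|=O(\sqrt M)$ and all shrubs of order at most $\sqrt M$. Name the colour classes of $T$ as $1$ and $2$ so that $a_1\ge a_2$, where $a_c$ is the total order of the end shrubs with seed in class $c$. Now add to $D$ every vertex of an internal shrub that is adjacent to a class-$2$ vertex of $D$. This at most triples $|D|$ and preserves $a_1\ge a_2$. Afterwards all neighbours in $D$ of internal shrubs are in class $1$. Let $a_0$ be the total order of the internal shrubs, so $a_0+a_1+a_2\le M$.

\emph{Slices.} Halve each cluster, $V_l=V_l^+\cup V_l^-$. Form the disjoint \emph{pairs} $(V_l^+,V_{\pi(l)}^-)$ for $l\in S$, and discard the at most four that meet $C_1\cup C_2$. For a half $U$ of $V_l$, put $w_1(U)=w_{il}$ and $w_2(U)=w_{jl}$.

A \emph{slice} is a pair together with a \emph{level} $y\in\{1,\dots,q-1\}$. A half $U$ is \emph{$c$-open} in this slice if $w_c(U)\ge(y+1)/q$. Put $u=m/(2q)$. The \emph{$c$-capacity} of a slice is $u$ times its number of $c$-open halves. Over all levels, a half $U$ contributes at least $(w_c(U)-2/q)|U|$. So the total $1$-capacity is at least $(1+\eta)M-o(\eta M)$, and the total $2$-capacity is at least $\frac34(1+\eta)M-o(\eta M)$.

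\emph{Sharing the slices.} Declare each pair \emph{early} independently with probability $(a_0+\eta M/2)/((1+\eta)M)$, and \emph{late} otherwise. Each pair has capacity at most $m=O(\varepsilon M)$. So by Chebyshev's inequality there is an outcome in which the early slices have $1$-capacity at least $a_0+\eta M/3$, while the late slices have $1$-capacity at least $E:=M-a_0+\eta M/3$ and $2$-capacity at least $3E/4$. The early slices will hold the internal shrubs.

Put $a'=a_2+\eta M/6\le E/2$. A slice of positive $2$-capacity is of one of two kinds: its $1$-capacity is at most its $2$-capacity, or exactly twice its $2$-capacity. Reserve such late slices for the end shrubs with class-$2$ seeds, using up the first kind before the second, until their $2$-capacity reaches $a'$.

If only the first kind is used, the other late slices have $1$-capacity at least $E-a'-2u$. Otherwise all the remaining $2$-capacity is on slices of the second kind, and the other late slices have $1$-capacity at least
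\[
2(3E/4-a'-2u)\ge E-a'-4u.
\]
They will hold the end shrubs with class-$1$ seeds. Each of the three types of shrub now has its own family of slices, whose relevant capacity exceeds the total order of these shrubs by at least $\eta M/7$.

\emph{Images of $D$.} A pair is \emph{bad} for $v\in C_c$ if one of its halves $U$ has $d_U(v)<(w_c(U)-\varepsilon)|U|$. Let $C_c^*$ be the set of vertices of $C_c$ that have at most $\sqrt\varepsilon\,k$ bad pairs and at least $u$ neighbours in $C_{3-c}$. Regularity gives $|C_c\setminus C_c^*|\le3\sqrt\varepsilon\,m$. So a vertex with at least $u$ neighbours in $C_c$ has more than $|D|$ neighbours in $C_c^*$. The class-$c$ vertices of $D$ will go to $C_c^*$.

\emph{Assigning a shrub.} Each slice records a load on each of its halves, and is \emph{full} once one load exceeds $u-\sqrt M$. Suppose the seed of a shrub is mapped to $v\in C_c^*$. Assign the shrub to a non-full slice of its family that has positive $c$-capacity and whose pair is not bad for $v$. Allot the colour class of its top vertex to a $c$-open half, and the other class to the other half. If both halves are open, allot the larger class to the half with the smaller load.

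Loads never exceed $u$, and a full slice has total load at least its capacity minus $3\sqrt M$. There are at most $kq$ slices, and the pairs bad for $v$ have total capacity $o(\eta M)$. Hence a suitable slice always exists.

\emph{Embedding a shrub.} Suppose a shrub is assigned to level $y$ of the pair $(U,U')$ with its top in $U$, and that at most $yu$ vertices of each half are used so far. Then $v$ has at least $u-\varepsilon m$ unused neighbours in $U$, and each half has at least $u$ unused vertices. By regularity, all but $\varepsilon m$ vertices of either half have at least $(1/q-\varepsilon)u>2\varepsilon m+\sqrt M$ unused neighbours in the other half. Also all but $\varepsilon m$ vertices of $U$ have at least $u$ neighbours in $C_c$. Embed the shrub greedily, avoiding these exceptional vertices. If the shrub is internal, the parents of the vertices of $D$ directly below it lie in $U$, so those vertices can be placed in $C_1^*$.

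\emph{The order of embedding.} First embed $D$ and the internal shrubs from the top down, always using the lowest non-full level of the chosen early pair. This is allowed because capacity does not increase with the level. Then assign all end shrubs, and embed them in order of increasing level. In both phases at most $yu$ vertices of each half are used when a shrub of level $y$ is embedded. Thus $T\subseteq G$, a contradiction.
\end{proof}

\subsection{Counting triangles in the reduced graph}

For $X\subseteq I$ define $\mu(X)=h|X|$ and
\[
\tri_X(i)=h^2\sum_{j,l\in X}w_{ij}w_{il}w_{jl},\qquad \Tri(X)=h\sum_{i\in X}\tri_X(i),\qquad \df(X)=\mu(X)-\Tri(X).
\]
We omit the subscript when $X=I$. Note that $\tri_X(i)\le\deg_X(i)^2$. Let $f(x)=\lfloor x\rfloor+\{x\}^3$, where $\{x\}$ is the fractional part; this function is continuous. We have $\mu(I)=\alpha+b+o(1)$, and the counting lemma gives $\Tri(I)=6c_3(G)/M^3+o(1)$. Hence
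\begin{equation}\label{deficit}
\Tri(I)\ge f(\mu(I))-o(1),\qquad \df(I)\le b-b^3+o(1)<0.39 .
\end{equation}

\begin{lemma}\label{matroid}
There is a matched set $S$ such that for each $v\in I\setminus S$ there are disjoint sets $Y,K\subseteq S$ with $|Y|=|K|$, $N_R(Y\cup\{v\})=K$, and $\tri(y)\ge\tri(v)$ for all $y\in Y$.
\end{lemma}

\begin{proof}
The sets $X$ admitting an injection $\pi\colon X\to I$ with $\pi(i)\in N_R(i)$ are the independent sets of a transversal matroid. Let $S$ be a basis maximizing $\sum_{i\in S}\tri(i)$. The arcs $i\to\pi(i)$ form disjoint cycles and paths, and on each path only the last vertex is outside $S$. If a path had an even number of vertices, pairing consecutive vertices would enlarge $S$. So on each path we can pair up all vertices but the last. Thus we may take $\pi$ to be a permutation of $S$.

For $v\notin S$, let $C=Y\cup\{v\}$ be the circuit contained in $S\cup\{v\}$. Basis exchange gives $\tri(y)\ge\tri(v)$ for $y\in Y$. By Hall's theorem, $C$ is a minimal set with $|N_R(C)|<|C|$. The set $C'=C\setminus N_R(C)$ has $N_R(C')\subseteq N_R(C)\setminus C$, so $|N_R(C')|<|C'|$ and hence $C'=C$. Thus $K=N_R(C)$ is disjoint from $C$. It contains $\pi(Y)$ and has at most $|Y|$ elements, so $K=\pi(Y)\subseteq S$.
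\end{proof}

\begin{proof}[Proof of Proposition~\ref{maxdeg}]
Take $S$ from Lemma~\ref{matroid}, and note that $I\setminus S$ spans no edge. Call $i\in S$ \emph{heavy} if $\deg_S(i)\ge1$, and let $N$ be the set of vertices of $S$ with a heavy neighbour. By Lemma~\ref{embed}, $\deg_S(j)<3/4$ for $j\in N$. In particular no two heavy vertices are adjacent.

\emph{Step 1: $\df(S)\le\df(I)$.} Let $v\notin S$, with sets $Y$ and $K$. Consider
\[
\sum_{y\in Y}\tri(y)=h^2\sum_{y\in Y}\sum_{i,j\in K}w_{yi}w_{yj}w_{ij}.
\]
By symmetry, the terms with $i$ heavy have the same sum as those with $j$ heavy, and in the latter $i\in N$. Put $\chi_i=2$ for $i\in N$ and $\chi_i=1$ otherwise. Since $\deg_Y(i)+\deg_K(i)\le\deg_S(i)$,
\begin{equation}\label{Ybound}
\sum_{y\in Y}\tri(y)\le\sum_{i\in K\text{ not heavy}}\chi_i\deg_Y(i)\deg_K(i)\le\max\Bigl\{\frac14,\frac9{32}\Bigr\}|Y| .
\end{equation}
So $\tri(v)\le9/32<1/3$; this is trivial if $Y=\emptyset$, as then $v$ is isolated. It follows that
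\[
\df(S)=\df(I)-h\sum_{v\notin S}\bigl(1-3\tri(v)\bigr)\le\df(I).
\]

\emph{Step 2: there are no heavy vertices.} Suppose there is one, so $\mu(N)\ge1$. Recall that $\df(S)=h\sum_{i\in S}(1-\tri_S(i))$.

Suppose first that every heavy $i$ has $\deg_S(i)\le4/3$. Then $\tri_S(i)\le\frac34\deg_S(i)\le1$ for heavy $i$, so all terms in $\df(S)$ are nonnegative. The terms from $N$ give $\df(S)\ge1-9/16>0.39$.

Otherwise $\mu(N)>4/3$. In each triangle with a heavy vertex, move the contribution of that vertex to $\Tri(S)$ equally to the other two. If $j\in N$ has weighted degree $x$ to the heavy vertices and $z$ to the rest of $S$, its new total is at most
\[
z^2+3xz\le\tfrac98(x+z)^2\le\tfrac{81}{128}.
\]
All other totals are at most $1$. Thus $\df(S)\ge\frac43\cdot\frac{47}{128}>0.39$. Both cases contradict Step~1 and \eqref{deficit}.

\emph{Step 3: $\mu(I\setminus S)=o(1)$.} Suppose that $\mu(I\setminus S)$ is bounded away from $0$ along a subsequence. Choose $v\notin S$ maximizing $\tau=\tri(v)$, take its sets $Y$ and $K$, and put $\kappa=\mu(Y)=\mu(K)$. By \eqref{mindeg} and the counting lemma, $\tau\ge b^2-o(1)$. By Step~2, inequality \eqref{Ybound} now holds with the constant $1/4$. So $\tau\le1/4$ and $b\le1/2$, and therefore $\df(S)\le3/8+o(1)$.

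Each $y\in Y$ has $\sqrt\tau\le\deg(y)\le\kappa$. By the Cauchy--Schwarz inequality,
\[
h\sum_{i\in K}\deg_Y(i)^2\ge\tau\kappa .
\]
Since $Y$ spans no edge, $\tri_S(i)\le1-\deg_Y(i)^2$ for $i\in K$. Hence the terms from $Y$ and $K$ give $\df(S)\ge(3/4+\tau)\kappa$, and so $\kappa<1/2$.

Now give weight $1$ to every pair inside $Y$. All weighted degrees in $S$ remain at most $1$, and $\Tri(S)$ increases by at least $\kappa^3+3\tau\kappa-o(1)\ge4\tau^{3/2}-o(1)$. The new value is at most $f(\mu(S))$. To see this, blow up each vertex of $S$ to $\lfloor hM'\rfloor$ vertices, insert edges independently with the weights as probabilities, and apply (Ch) as $M'\to\infty$. With \eqref{deficit} we obtain
\[
f(\mu(I))-o(1)\le\Tri(S)+3\tau\mu(I\setminus S)\le f(\mu(S))-4\tau^{3/2}+3\tau\mu(I\setminus S)+o(1).
\]
However,
\[
f(\mu(I))-f(\mu(S))-3\tau\mu(I\setminus S)=\int_{\mu(S)}^{\mu(I)}\bigl(3\{x\}^2-3\tau\bigr)\,dx\ge-2\tau^{3/2},
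\]
because a full period contributes $1-3\tau>0$, and the negative part of one period contributes $-2\tau^{3/2}$. So $\tau=o(1)$, contradicting $b>0$.

By Steps 2 and 3, the clusters of $S$ cover all but $o(M)$ vertices and have $\deg(i)\le1+o(1)$. Regularity now gives $\sum_{v\in U}d(v)\le M|U|+o(M^2)$ for every $U\subseteq V(G)$, and the proposition follows.
\end{proof}

\section{Completion of the proof}\label{sec:end}

\paragraph{The graph is almost regular.}
Put $x_v=(d(v)+1)/M$. By \eqref{mindeg} and Proposition~\ref{maxdeg}, all but $o(M)$ vertices have $b-o(1)\le x_v\le1+o(1)$. For these vertices,
\begin{align*}
\frac6{M^3}\Bigl(\Phi(d(v)+1)-\binom{d(v)+1}3\Bigr)&=1+b^3-(1+b-x_v)^3-x_v^3+o(1)\\
&=3(1+b)(x_v-b)(1-x_v)+o(1).
\end{align*}
The other vertices contribute $o(M^4)$ to each side of (CD). So (CD) and \eqref{cost} show that all but $o(M)$ vertices satisfy both
\[
\partial(N[v])=\Phi(d(v)+1)+o(M^3)\qquad\text{and}\qquad(x_v-b)(1-x_v)=o(1).
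\]
If such a vertex had $x_v=b+o(1)$, then $G-N[v]$ would have $(\alpha+o(1))M$ vertices and at least $(\alpha-o(1))M^3/6$ triangles. This contradicts Lemma~\ref{stab} and Proposition~\ref{nonear}.

Hence deleting $o(M)$ vertices from $G$ leaves a graph $H$ in which all degrees are $(1+o(1))M$. As $\Delta(G)\ge M$, Lemma~\ref{trees}(c) gives $\lambda=o(M)$.

\paragraph{The graph expands.}
There is a constant $0<c<1$ such that, for all $x,w\in V(H)$, at least $cM^2$ walks $xyz$ in $H$ end outside $N_H(w)$.

Otherwise, along a subsequence, there are $X=N_H(x)$ and $X'=N_H(w)$ with only $o(M^2)$ such walks. Since all degrees are $(1+o(1))M$, all but $o(M^2)$ pairs in $X\times X'$ are then edges. So all but $o(M)$ vertices of $X$ have neighbourhood equal to $X'$ up to $o(M)$ vertices, and the same holds with $X$ and $X'$ exchanged. By \eqref{mindeg}, $X$ spans $\Omega(M^2)$ edges, so $|X\cap X'|=\Omega(M)$. A typical vertex of $X\cap X'$ now shows that $|X\triangle X'|=o(M)$. Then $X$ is a near-clique, contradicting Proposition~\ref{nonear}.

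\paragraph{Embedding the tree.}
Let $\kappa=c/20$. Take a split at $p$ with $\kappa M\le e(T_0)\le3\kappa M$, and a flexible set $L$ in $T_0$ with $|L|\ge\kappa M/10$ and groups of size $o(M)$. Map $p$ to a fixed vertex of $H$. Embed $T_0$ from the top down, mapping each vertex to a uniformly random unused neighbour in $H$ of the image of its parent. Embed each group immediately after its parent.

Fix $w\in V(H)$, and condition on the history before the parent of a group is embedded. Apply the expansion property with $x$ the image of the grandparent. It shows that each vertex of the group lands outside $N_H(w)$ with probability at least $c-6\kappa-o(1)\ge c/2$.

Call $w$ \emph{good} if at least $c|L|/4$ images lie outside $N_H(w)$. By \eqref{cheb}, each $w$ is good with probability $1-o(1)$. Since $n=O(M)$, there is an outcome in which the image of $p$ is good and only $o(M)$ vertices are not good.

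Now embed $T_1$ greedily into good vertices. At every stage a good vertex has at most $M+1-c|L|/4$ used neighbours, while it has $(1-o(1))M$ good neighbours. So the embedding never stops, and $T\subseteq G$.

This contradiction proves $(E_3)$ for all large $M$. Together with Theorem~\ref{reduction}, it proves Theorem~\ref{main}.\qed

\section{What remains}\label{sec:last}

For any tree $T$, a smallest counterexample $G$ to $(E_3)$ has fewer than $2M^3$ vertices. Indeed, Lemma~\ref{linear} gives $\sum_v\gap(v)<M^3$. The graph $G$ has no $K_M$ and, by minimality, no isolated vertex. So each vertex of degree at most $M-1$ has $\gap(v)\ge\max\{1,M-1-d(v)\}$, and there are fewer than $M^3$ such vertices. Since the average degree is at most $M-1$, the number of other vertices is at most $\sum_v\max\{0,M-1-d(v)\}<M^3$.

With Theorems~\ref{main} and~\ref{reduction}, this reduces the full conjecture, including its equality cases, to the finitely many cases $r=3$, $t<t_0$, $n<2(t-1)^3$.

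\end{document}
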